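# Tight Time Lower Bounds for Decoding and Indexing BWT-runs Compressed Strings

Claude

*Autonomous unpublished manuscript*

## Abstract

The *run-length Burrows-Wheeler transform* (RLBWT) stores a string of length $n$ in $O(r)$ words, where $r$ is the number of runs, and it supports indexes of the same size with optimal query time. The part of such an index that computes LF can be built from the RLBWT in $O(r)$ time. No such bound is known for any task that relates rows of the BWT to positions of the text, including locating and random access.

In this paper, we determine the complexity of these tasks under a weak hypothesis on formula satisfiability. Decoding one character, computing one suffix array value, locating one occurrence, and deciding whether a run-length string is a BWT all require $r\log^{1-o(1)} n$ time on the word RAM, even for four letters. This is tight up to lower-order factors. Even for strings of quasi-polynomial length, saving a factor $\log^\varepsilon n$ would prove $\mathsf{NEXP}\not\subseteq\mathsf{NC}^1$. Under the hypothesis, neither the r-index nor any structure for fast random access can be built from the RLBWT in time near-linear in $r$. Our main tool simulates $\ell$ steps of a computation on $R$ integers by an RLBWT whose number of runs does not depend on $\ell$.

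## 1 Introduction

The *FM-index* [13] searches a string through its *Burrows-Wheeler transform* (BWT) [9]. The BWT of a highly repetitive string has few runs of equal characters, and the *r-index* [14] counts and locates patterns in $O(r)$ words for $r$ runs. Nishimoto and Tabei [21] introduced the *move data structure*, which evaluates LF and $\phi^{-1}$ in constant time. With it they obtained OptBWTR, an $O(r)$-word index with optimal query time for polylogarithmic alphabets.

These indexes have two parts. The first moves between rows of the BWT and suffices for counting. Brown et al. [8] build it from the RLBWT in $O(r)$ time. The second relates rows to text positions. It consists of suffix array samples for locating and of bookmarks for extraction. Nishimoto and Tabei compute it by walking through all $n$ positions. Algorithms polynomial in $r$ and $\log n$ follow from work on curves in surfaces [4, 10, 11], and I and Köppl [19] recently computed the samples in $O(r\log^2 n)$ time.

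For a grammar of size $g$, by contrast, $O(g)$ time suffices to build a structure with $O(\log n)$-time random access [15]. Nothing comparable is known for the RLBWT, where random access with $O(r)$ words and polylogarithmic time is a central open problem. The known lower bounds for random access to compressed strings, such as [24], concern the query time and are at most logarithmic. They allow an algorithm that prepares the RLBWT for every one of these queries in linear time.

We give strong evidence that no such algorithm exists. We study four problems whose input is a run-length string with $r$ runs and length $n$.

- **Access:** return one character $T[i]$ of the encoded text.
- **SA access:** return one suffix array value $\mathsf{SA}[i]$.
- **Locate:** return the position of a pattern of length $O(\log n)$ that occurs exactly once.
- **Validity:** decide whether the input is the BWT of some text.

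All four can be solved in $O(r\log r\log n)$ time (Theorem 3). We prove that the product $r\log n$ is necessary in two senses.

- A polynomial improvement, in any range $\log n\le r^\alpha$ with $0<\alpha\le1$, would decide satisfiability of formulas with $\nu$ variables and size $2^{\delta\nu}$ in $O(2^{(1-\delta)\nu})$ time for some $\delta>0$ (Theorem 10).
- An improvement by a factor $\log^\varepsilon n$ for strings of quasi-polynomial length would prove that $\mathsf{NEXP}$ has no formulas of polynomial size (Theorem 11).

Table 1 summarizes the bounds.

**Table 1.** Word RAM time for tasks that start from the RLBWT. Here $P$ is a pattern, and the lower bounds are conditional.

| Task | Upper bound | Lower bound (this paper) |
|---|---|---|
| Move data structure for LF | $O(r)$ [8] | – |
| One count query | $O((r+\lvert P\rvert)\log r)$ | – |
| Access, SA access, locate, validity | $O(r\log r\log n)$ (Theorem 3) | $r\log^{1-o(1)}n$ |
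| Building the r-index or OptBWTR | $O(n+r\log r)$ [21]; $O(r\log^2 n)$ for the samples [19] | $r\log^{1-o(1)}n$ |

Our results have two limits. They bound time and not space, so they leave open whether a slowly constructed $O(r)$-word structure can support fast random access. Also, the hard strings are very compressible, and we claim nothing for $n=r^{O(1)}$.

Formula satisfiability was introduced as a source of lower bounds by Abboud et al. [3]; see also [1]. We do not use the (Strong) Exponential Time Hypothesis, since refutations of it have been announced ([22]; see also [20]). We know of no extension of those algorithms from bounded-width CNFs to general formulas of polynomial size.

Our proof borrows several ideas. The BWT is known to be an interval exchange [12], and interval exchanges are known to describe curves in surfaces [10, 11]. That connection has been used to design algorithms, and we use it to build hard inputs. We also use Bennett's uncomputation [7] and Behrend's convexity argument [6], which is familiar in fine-grained reductions [2].

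Section 2 gives definitions and the upper bound. Section 3 simulates programs on integer vectors by interval exchanges, and Section 4 gives such a program for counting satisfying assignments. Section 5 proves the lower bounds, and Section 6 derives applications.

## 2 Preliminaries

We write $[N]=\{0,\dots,N-1\}$, and logarithms have base 2. A *text* $T[1..n]$ ends with a unique smallest character $\$$. Its suffix array $\mathsf{SA}[1..n]$ lists the starting positions of its suffixes in lexicographic order.

Algorithms on strings run on a word RAM with $w=\Theta(\log n)$ bits per word. The instructions are arithmetic (including multiplication and division), shifts, Boolean operations, comparisons and indirect addressing. Satisfiability algorithms run on a RAM with $O(\nu)$-bit words, where $\nu$ is the number of variables. When $w\le2^{O(\nu)}$, the second machine simulates an instruction of the first in $w\cdot\nu^{O(1)}$ time, using fast integer arithmetic and a trie of the addresses in use.

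### 2.1 RLBWT and interval exchanges

The BWT of $T$ is the string $L$ with $L[i]=T[\mathsf{SA}[i]-1]$, where $T[0]=\$$. The RLBWT lists its $r$ maximal runs.

For any string $L$, let $\mathsf{LF}(i)$ be the number of characters of $L$ smaller than $L[i]$, plus the number of occurrences of $L[i]$ in $L[1..i]$. Let $\mathsf{FL}=\mathsf{LF}^{-1}$, and let $F$ be $L$ in sorted order. A string with exactly one $\$$ is a BWT if and only if FL is a single cycle. In that case $\mathsf{SA}[\mathsf{FL}^t(1)]=t$ and $T[t]=F[\mathsf{FL}^t(1)]$ for $1\le t\le n$.

An *interval exchange* with $k$ *pieces* is a permutation $f$ of $[N]$, given by a partition of $[N]$ into $k$ intervals on each of which $f$ is a translation. This is the disjoint interval sequence of [21]. We call $f$ *cyclic* if it is a single cycle. FL is an interval exchange with $r$ pieces, and the following lemma gives a converse.

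**Lemma 1.** *Let $f$ be an interval exchange on $[N]$ with $k\ge2$ pieces, each colored 0 or 1, and let $h=\lceil\log k\rceil+1$. Let $C(p)$ be the $(h-1)$-bit index of the piece containing $p$, counted from the left, followed by its color. With $O(k\log^2k)$ arithmetic operations we can compute the run-length encoding of a string $L$ over $\{\$,\#,0,1\}$, of length $(h+1)N$ and with $O(k\log k)$ runs, such that:*

*(i) $L$ is a BWT if and only if $f$ is cyclic;*

*(ii) in that case its text is $C(0)\,\#\,C(f(0))\,\#\cdots\#\,C(f^{N-1}(0))\,\$$, and $\mathsf{SA}[f^t(0)+1]=(h+1)t$ for $1\le t\le N$.*

*Proof.* See Appendix A.1. ∎

For a cyclic $f$, let $\mathsf{dist}_f(p)$ be the least $t\ge0$ with $f^t(0)=p$. The next lemma converts iterates into distances.

**Lemma 2.** *Let $f$ be a cyclic interval exchange on $[N]$ with $k$ pieces. For $p,s\in[N]$, define $\hat f(pN+s)=(f(p)N+s+1)\bmod N^2$. Then $\hat f$ is a cyclic interval exchange with at most $k+1$ pieces. For $p\in[N]$ and $0<i<N$,*
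$$\mathsf{dist}_{\hat f}(pN)=pN,\qquad \mathsf{dist}_{\hat f}(N-i)=Nf^i(0)+N-i.$$

*Proof.* Each piece of $f$ gives one piece of $\hat f$, except that the point mapped to 0 is cut off. Since $f^N$ is the identity, induction gives $\hat f^{\,pN+s}(0)=f^s(p)N+s$ for all $p,s\in[N]$. These points are distinct, so $\hat f$ is cyclic. The two formulas are the cases $s=0$ and $(p,s)=(f^i(0),N-i)$. ∎

**Theorem 3.** *Access, SA access, locate and validity can be solved in $O(r\log r\log n)$ time.*

*Proof.* See Appendix A.2. The algorithm is the accelerated Rauzy induction used in [19], with a count of phases in the manner of [11]. We include it only to show that our lower bound is tight. ∎

### 2.2 Formula satisfiability

**Formula-SAT hypothesis.** For no $\delta>0$ can satisfiability of Boolean formulas with $\nu$ variables and size at most $2^{\delta\nu}$ be decided in $O(2^{(1-\delta)\nu})$ time.

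This is weaker than the corresponding hypothesis for formulas of polynomial size [3]. For lower bounds against randomized algorithms, we assume its randomized version.

A *branching program* of length $m$ has five states, including a start state and an accepting state. Its $j$-th step reads a fixed variable and updates the state by a fixed function of the state and that variable. We use two known results.

- A formula of size $M$ can be converted in polynomial time into an equivalent branching program of length $M^{O(1)}$ [5, 23].
- If, for every constant $k$, satisfiability of formulas of size $\nu^k$ can be decided deterministically in $O(2^\nu/\nu^k)$ time, then $\mathsf{NEXP}$ is not contained in non-uniform $\mathsf{NC}^1$ [25, Theorem 1.3].

## 3 Simulating addition programs by interval exchanges

In this section, we encode a long computation in an interval exchange with few pieces. The memory of the computation determines the number of pieces, and its length determines only their widths.

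An *addition program* acts on $R$ integer *cells*, each initially 0 or 1. It has $c$ *gates* of two kinds:

(i) a *permutation* of the cells;

(ii) a *matching*, which is a set of pairs $(a,a^+)$ in which no cell appears twice. It adds the content of $a$ to that of $a^+$, for all pairs at once.

The program is a sequence of $\ell$ *instructions*, each of which applies a gate or its inverse. Its *output* $Z$ is the sum of the final contents of a given set of cells.

A *path system* with $k$ pieces is a partial injection on $[N]$ that has no cycles and whose domain consists of $k$ intervals, on each of which it is a translation. Its points fall into disjoint paths. The first and last point of each path are listed with it.

**Theorem 4.** *Given an addition program, we can compute an integer $\Lambda\ge0$ and a path system with $O(cR)$ pieces and paths, in which $\log N=O(c\ell+\log R)$. Some of the paths are marked, and the marked paths have $\Lambda+Z$ points in total. The computation uses $O(cR+c\ell)$ arithmetic operations on $O(c\ell+\log R)$-bit integers.*

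The construction does not run the program, which would take $R\ell$ operations. It has three steps.

### 3.1 From programs to automorphisms

Let $\Omega$ be a finite set, whose elements we call *sheets*. Let $G$ be the group of pairs $(U,\pi)$, where $U:\Omega\to\mathbb Z$ and $\pi$ permutes $\Omega$, with product
$$(U,\pi)(U',\pi')=(U+U'\circ\pi,\ \pi'\circ\pi).$$
One can read $(U,\pi)$ as moving from sheet $s$ to sheet $\pi(s)$ at cost $U(s)$.

Let $\mathbb F$ be the free group on $g_1,g_2,g_3,g_4$. A *move* is one of the following eight automorphisms of $\mathbb F$, each of which fixes the other three generators:
$$g_1\mapsto g_1g_2^{\pm1},\qquad g_2\mapsto g_2g_1^{\pm1},\qquad g_1\mapsto g_3^{\pm1}g_1g_3^{\mp1},\qquad g_1\mapsto g_4^{\pm1}g_1g_4^{\mp1}.$$

**Lemma 5.** *Given an addition program, we can compute in $O(cR+c\ell)$ operations a set $\Omega$ of $O(cR)$ sheets that contains the cells, a homomorphism $\theta:\mathbb F\to G$, and moves $\psi_1,\dots,\psi_{\ell'}$ with $\ell'=O(c\ell)$, such that:*

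*(i) the vectors in $\theta(g_1),\dots,\theta(g_4)$ have entries 0 and 1;*

*(ii) $\theta(\psi_1\circ\cdots\circ\psi_{\ell'}(g_1))=(X,\mathrm{id})$, where $X(a)$ is the final content of each cell $a$.*

*Proof.* Suppose that a homomorphism maps $g_1,\dots,g_4$ to $(U,\mathrm{id})$, $(V,\mathrm{id})$, $(0,\pi)$, $(0,\sigma)$. Composing it on the right with a move preserves this form and performs one of
$$U\gets U\pm V,\qquad V\gets V\pm U,\qquad U\gets U\circ\pi^{\pm1},\qquad U\gets U\circ\sigma^{\pm1}.$$
It therefore suffices to simulate the program by these operations. We start with the initial memory in $U$ and with $V=0$.

Let $\Omega_0$ contain, for each cell $a$, the cell itself, a *zero cell* $a'$ and a *trash cell* $a''$. We will need $c'\le2c$ permutations $\pi_0,\dots,\pi_{c'-1}$ of $\Omega_0$. Put
$$\Omega=\mathbb Z_{c'}\times\Omega_0,\qquad\sigma(i,x)=(i+1,x),\qquad\pi(i,x)=(i,\pi_i(x)),$$
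and identify $\Omega_0$ with block $0$. If $U$ is supported on block 0, we can shift it to block $i$, apply $\pi^{\pm1}$, and shift it back. This applies $\pi_i^{\pm1}$ to $U$ in $O(c)$ moves, and it handles the permutation gates.

For a matching, let $P$ swap $a$ with $a'$ for each pair $(a,a^+)$. Let $Q$ swap $a$ with $a^+$, and $a'$ with $a''$. As long as the zero cells hold 0, the vector $W=QU-QPU$ has $U(a)$ at $a^+$, has $-U(a)$ at $a''$, and vanishes elsewhere.

We add $W$ to $V$ with a constant number of applications of $P$ and $Q$, restoring $U$ afterwards. We then perform $U\gets U\pm V$, which executes the instruction and otherwise changes only trash cells. The cells $a$ and $a'$ are unchanged, so $W$ is unchanged. We subtract $W$ from $V$ in the same way, which restores $V=0$. ∎

### 3.2 From automorphisms to two paths

The word $\psi_1\circ\cdots\circ\psi_{\ell'}(g_1)$ can have exponential length. We next show that a path system with a constant number of pieces spells it, up to cancellation.

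Let $S$ be the boundary surface of a handlebody of genus 4, with an open disk removed. We consider triangulations of $S$ with a single vertex, which lies on $\partial S$. Thus $\partial S$ is one edge, and we take its midpoint as base point. An arc with both ends inside this edge defines an element of $\pi_1(S)$, by sliding its ends to the base point. We orient each simple arc from its left end, as seen when entering $S$.

Identify the fundamental group of the handlebody with $\mathbb F$, in such a way that a simple arc $\gamma_0$ running once over a handle represents $g_1$. Let $\iota:\pi_1(S)\to\mathbb F$ be induced by inclusion. We use two classical facts.

**(F1)** For every automorphism $\psi$ of $\mathbb F$, there is an orientation-preserving homeomorphism $h_\psi$ of $S$ that fixes $\partial S$ pointwise and satisfies $\iota\circ(h_\psi)_*=\psi\circ\iota$ ([16]; see [18, Section 6]). It is obtained by sliding, exchanging and reversing handles.

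**(F2)** Any two of these triangulations are connected, up to isotopy fixing $\partial S$, by finitely many *flips* [17]. A flip replaces the diagonal of a quadrilateral by the other diagonal.

**Lemma 6.** *There are a fixed finite set of types $t$ and fixed words $\omega_t\in\mathbb F$ with the following property. Given moves $\psi_1,\dots,\psi_{\ell'}$, we can compute, with $O(\ell')$ arithmetic operations on $O(\ell')$-bit integers, a path system with $O(1)$ pieces and a partition of its points into intervals $J_t$, such that:*

*(i) there are exactly two paths, each with $\lambda=2^{O(\ell')}$ points;*

*(ii) if each point of $J_t$ is labeled $\omega_t$, the product of the labels along the first path is $\psi_1\circ\cdots\circ\psi_{\ell'}(g_1)$, and the product along the second path is its inverse.*

*Proof.* Fix a triangulation $\Delta$. A simple arc is *normal* if the edges cut it into *segments* that each join two different sides of a triangle. Its *coordinate* $x_e$ is its number of points on edge $e$. In a triangle with sides $e,e',e''$, exactly $(x_e+x_{e'}-x_{e''})/2$ segments join $e$ and $e'$, so the coordinates determine the arc up to isotopy. The arc $\gamma_0$ is homotopically nontrivial, so we may take it to be normal.

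*Computing the arc.* Consider a flip of $e$ to $\bar e$ in a quadrilateral with consecutive sides $1,2,3,4$. A normal arc crosses the quadrilateral in strands that join different sides, so it remains normal for a suitable drawing of $\bar e$. A strand joining adjacent sides meets exactly one diagonal. A strand joining opposite sides meets both, and only one pair of opposite sides can be joined. Hence
$$x_e+x_{\bar e}=\max(x_1+x_3,\ x_2+x_4).$$

The coordinates of $h_\psi(\gamma)$ in $\Delta$ are those of $\gamma$ in $h_\psi^{-1}(\Delta)$. By (F2), for each of the eight moves they are obtained by a fixed sequence of flips. This takes $O(1)$ operations and increases the sum of the coordinates by at most a constant factor.

Applying $h_{\psi_{\ell'}}$ first and $h_{\psi_1}$ last, we obtain the coordinates of a normal arc $\gamma$ isotopic to $h_{\psi_1}\circ\cdots\circ h_{\psi_{\ell'}}(\gamma_0)$. It has $\lambda=2^{O(\ell')}$ segments. The homeomorphisms and isotopies preserve the order of the two ends, so (F1) gives $\iota(\gamma)=\psi_1\circ\cdots\circ\psi_{\ell'}(g_1)$.

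*The path system.* The points are the $2\lambda$ directed segments of $\gamma$. The *type* of a directed segment consists of its triangle, its entry side and its exit side. The segments of type $t$ are parallel. They form $J_t$, ordered from left to right as seen in their direction. Each directed segment is mapped to the one that continues it.

The segments of $J_t$ occupy consecutive points of their exit edge. If this edge is not $\partial S$, an initial part of them turns left in the next triangle and the rest turn right. Since $S$ is oriented, the left-to-right order is preserved. The map is therefore a translation on each of at most two subintervals of $J_t$, and the coordinates determine these translations.

The two paths are $\gamma$ and its reverse. They start with the left and the right segment entering from $\partial S$, respectively, and each ends with the reverse of the other's first segment.

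*The labels.* For each edge $e$, fix a path $\eta_e$ from the base point to the midpoint of $e$, taking the trivial path for $\partial S$. For a type $t$ leading from $e$ to $e'$, let $\omega_t$ be the image under $\iota$ of the loop that follows $\eta_e$, crosses the triangle to the midpoint of $e'$, and returns along $\eta_{e'}$. Along either path the connecting paths cancel. The products are thus $\iota(\gamma)$ and $\iota(\gamma)^{-1}$. ∎

### 3.3 Lifting the paths

*Proof of Theorem 4.* Apply Lemmas 5 and 6, and call the resulting path system $g$. Write $\theta(\omega_t)=(U_t,\pi_t)$. The words $\omega_t$ are fixed, so we can compute these pairs in $O(|\Omega|)$ operations, and $|U_t(s)|<H$ for an absolute constant $H$.

The new points are the tuples $(t,s,j,p)$ with $s\in\Omega$, $0\le j<H+U_t(s)$ and $p\in J_t$, numbered in lexicographic order. We map
$$(t,s,j,p)\mapsto\begin{cases}(t,s,j+1,p)&\text{if }j+1<H+U_t(s),\\ (t',\pi_t(s),0,g(p))&\text{otherwise, if }g(p)\in J_{t'}.\end{cases}$$
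This is a partial injection without cycles. It has $O(1)$ pieces for each sheet.

Each path of $g$ has one *lift* for each starting sheet $s$, and the lifts cover all points. Let $t_1,\dots,t_\lambda$ be the types along the first path. Its lift from $s_0=s$ passes through the sheets $s_i=\pi_{t_i}(s_{i-1})$, and its number of points is $\sum_i(H+U_{t_i}(s_{i-1}))$. By the product rule of $G$ and Lemmas 5(ii) and 6(ii), this number is $H\lambda+X(s)$, and $s_\lambda=s$.

The lifts of the second path also return to their starting sheets, because their product is $(-X,\mathrm{id})$. We therefore know the last point of every lift. Finally, mark the lifts of the first path that start in output cells, and let $\Lambda$ be $H\lambda$ times their number. ∎

## 4 An addition program for counting satisfying assignments

Let $\Pi$ be a branching program with $\nu$ variables and length $m\ge\nu$. Fix an integer $\kappa$ with $\log m\le\kappa\le\nu/3$, and put
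$$K=2^\kappa,\qquad\beta=\left\lceil\sqrt{\kappa\log m}\right\rceil,\qquad B=2^\beta,\qquad d=\lceil\kappa/\beta\rceil.$$
Then $d\le\nu\le m\le B$ and $m^d\le B^2$.

We split an assignment into three blocks $x,y,z$ of $\kappa$ bits and a block $v$ of $\nu-3\kappa$ bits. Our program treats the values of $z$ one after another and the values of $v$ in separate cells. It treats all $K^2$ pairs $(x,y)$ with only about $K$ cells, each holding about $K$ bits.

### 4.1 A layered graph

Cut $x$ and $y$ in the same way into $d$ *digits* of at most $\beta$ bits, with $x_i,y_i\in[B_i]$ and $\prod_iB_i=K$. A *configuration* is a tuple $(a_1,\dots,a_d,q,e,v)$, where $a_i\in\mathbb Z_{mB_i}$, $q\in\mathbb Z_{mB^2}$, and $e$ is a state of $\Pi$. There are $2^{\nu-2\kappa}B^{O(1)}$ configurations. Let $\mathsf{in}(x,v)$ and $\mathsf{out}(x,v)$ be the configurations with $a=x$ and $q=0$ whose states are the start state and the accepting state, respectively.

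For each $z$, we define a multigraph with layers $0,\dots,m+d$, each a copy of the set of configurations. The edges from layer $j-1$ to layer $j$ are as follows.

(i) Suppose that $j\le m$ and step $j$ reads a variable of $z$ or $v$. One edge leaves each configuration, and it updates $e$ as $\Pi$ does.

(ii) Suppose that $j\le m$ and step $j$ reads a variable of $x_i$ or $y_i$. Let $t$ be the number of earlier steps that read $x_i$ or $y_i$. One edge leaves each configuration for every *guess* $u\in[B_i]$. It updates $e$ as if $y_i=u$ and $x_i=(a_i-tu)\bmod B_i$. It then adds $u$ to $a_i$ and $u^2$ to $q$.

(iii) Suppose that $j=m+i$. Let $t_i$ be the total number of steps that read $x_i$ or $y_i$. One edge leaves each configuration for every guess $u\in[B_i]$. It subtracts $t_iu$ from $a_i$ and $t_iu^2$ from $q$.

**Lemma 7.** *The number of paths from $\mathsf{in}(x,v)$ in the first layer to $\mathsf{out}(x,v)$ in the last layer equals the number of $y$ for which $\Pi$ accepts $(x,y,z,v)$.*

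*Proof.* A path from $\mathsf{in}(x,v)$ is determined by its guesses. Let $y_i$ be the guess made in (iii) for digit $i$, and let $u_{i,1},\dots,u_{i,t_i}$ be those made in (ii).

The register $a_i$ returns to $x_i$ if and only if $\sum_j(u_{i,j}-y_i)\equiv0\pmod{mB_i}$. This sum has absolute value less than $mB_i$, so it must be zero. If that holds for every $i$, the total change of $q$ is
$$\sum_{i,j}(u_{i,j}^2-y_i^2)=\sum_{i,j}(u_{i,j}-y_i)^2<mB^2.$$
Hence $a$ and $q$ both return to their initial values if and only if $u_{i,j}=y_i$ for all $i$ and $j$.

There is exactly one such path for each $y$. On it, $a_i=x_i+ty_i$ at each step of kind (ii), so every variable is read correctly. The path therefore ends in the accepting state exactly when $\Pi$ accepts. ∎

### 4.2 The program

Put $b=\nu+\beta(m+d)$. Summed over all $x$, $z$ and $v$, fewer than $2^b$ paths lead from the configurations $\mathsf{in}(x,v)$ to the last layer.

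**Theorem 8.** *In $2^{\nu-2\kappa}B^{O(1)}$ time we can construct an addition program with $R=2^{\nu-2\kappa}B^{O(1)}$, $c=B^{O(1)}$ and $\ell=KB^{O(1)}$. Its output satisfies $0\le Z<2^{2bK}$, and the digit of $Z$ of weight $2^{b(K-1)}$ in base $2^b$ is the number of assignments accepted by $\Pi$.*

*Proof.* There is one cell for each layer and configuration. Fix a step $j$, the old state $e$, and the guess or the bit of $z$ that is read, if any. The corresponding edges form a matching, because they change $(a,q)$ bijectively and keep $v$. Thus $O(B(m+d))$ matchings describe the graphs for all $z$.

For each $v$ we add an *input ring* and an *output ring*, each with cells $0,\dots,bK-1$. Each kind of ring has two gates. The first adds cell 0 to cell 1 in every ring of that kind. The second rotates these rings by moving the content of cell $j$ to cell $j-1$.

A *scan* repeats "add, add, rotate" $bK-1$ times and then rotates once more. It replaces the contents $(Y_i)$ of a ring by $(\sum_{j\le i}2^{i-j}Y_j)$.

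Initially, cell 0 of each input ring holds 1 and all other cells hold 0. We identify $x$ with an integer in $[K]$. The program has three phases.

1. Scan the input rings. With one matching, add cell $bx$ of the input ring of $v$ to $\mathsf{in}(x,v)$ in the first layer. That cell now holds $2^{bx}$.
2. For each $z$, apply the matchings of its graph layer by layer. With one matching, add $\mathsf{out}(x',v)$ in the last layer to cell $bx'+b-1$ of the output ring of $v$. Then undo the matchings of the graph in reverse order.
3. Scan the output rings. Their last cells are the output cells.

The bounds on $R$, $c$ and $\ell$ follow directly. Let $M(x,x')$ be the number of paths from $\mathsf{in}(x,v)$ to $\mathsf{out}(x',v)$, summed over $z$ and $v$. Then
$$Z=\sum_{x,x'}M(x,x')\,2^{b(K-1+x-x')}.$$
The numbers $M(x,x')$ sum to less than $2^b$. So no carries occur in base $2^b$, and $Z<2^{2bK}$. The digit of weight $2^{b(K-1)}$ is $\sum_xM(x,x)$, which is the number of accepted assignments by Lemma 7. ∎

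## 5 Lower bounds

We now combine Theorems 4 and 8.

**Lemma 9.** *There is an absolute constant $c_0$ with the following property. For each of the four problems, and for $\Pi,\kappa,B$ as in Section 4, we can compute in $2^{\nu-\kappa}B^{c_0}$ time an instance over four letters with*
$$r\le2^{\nu-2\kappa}B^{c_0},\qquad\log n\le2^\kappa B^{c_0}.$$
*Its answer determines, within the same time bound, whether $\Pi$ is satisfiable.*

*Proof.* Put $E=2^{bK}$ and $E_0=2^{b(K-1)}$. By Theorem 8, $\Pi$ is unsatisfiable if and only if $Z\bmod E<E_0$.

Apply Theorem 4 to the program. Add a new point 0 before all points of the path system, and add $E^2$ new points after them, starting at a point $p^*$. These last points form a *test path*, whose point of index $jE+\varphi$ is $p^*+\varphi E+j$ for $j,\varphi\in[E]$. The test path has two pieces: it translates by $E$ when $\varphi<E-1$, and by one fixed amount when $\varphi=E-1$ and $j<E-1$.

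Join the point 0, the marked paths, the test path and the unmarked paths into one cycle, in this order. The result is a cyclic interval exchange $f$ on some $[N]$, with $O(cR)$ pieces and
$$\mathsf{dist}_f(p^*)=\Lambda+Z+1.$$

Let $i^*=\Lambda+E^2<N$ and $\mu=p^*+(E-E_0)E$. The point $f^{i^*}(0)$ has index $E^2-1-Z$ on the test path, so it has $\varphi=E-1-(Z\bmod E)$. Consequently,
$$\Pi\text{ is satisfiable}\iff f^{i^*}(0)<\mu.\tag{1}$$

Cut the pieces at $\mu$ and make $p^*$ a piece by itself. Color the points below $\mu$ with 0 and the others with 1, and apply Lemma 1. We obtain three of the instances.

- *Access.* The character $T[(h+1)i^*+h]$ is the color of $f^{i^*}(0)$, which decides (1).
- *SA access.* The value $\mathsf{SA}[p^*+1]=(h+1)(\Lambda+Z+1)$ reveals $Z$.
- *Locate.* The pattern $C(p^*)$ occurs exactly once, at position $(h+1)(\Lambda+Z+1)+1$, which also reveals $Z$.

For *validity*, take $\hat f$ from Lemma 2 and the points $p_0=0$, $p_1=N-i^*$ and $p_2=\mu N$. By Lemma 2 and (1), these points occur on the cycle in the order $p_0,p_1,p_2$ exactly when $\Pi$ is satisfiable. Define $f'(p_j)=\hat f(p_{(j+1)\bmod3})$, and let $f'=\hat f$ elsewhere. This adds at most six pieces.

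If the order is $p_0,p_1,p_2$, then $f'$ runs through the three arcs between these points in a single cycle. Otherwise, the arc from $\hat f(p_1)$ to $p_0$ closes into a cycle that misses $p_2$. Lemma 1 applied to $f'$ thus gives a string that is a BWT if and only if $\Pi$ is satisfiable.

In every case, $r=O(cR\log(cR))$ and $\log n=O(c\ell+\log R+bK)$. The construction uses $(2^{\nu-2\kappa}+K)B^{O(1)}$ arithmetic operations on $KB^{O(1)}$-bit integers. Since $K\le2^{\nu-2\kappa}$, the stated bounds follow. ∎

**Theorem 10.** *Let $0<\alpha\le1$ and $\varepsilon>0$. Under the Formula-SAT hypothesis, none of the four problems can be solved in $O(\rho^{1+\alpha-\varepsilon})$ time on all instances with $r\le\rho$ and $\log n\le\rho^\alpha$, even for an alphabet of size four.*

*Proof.* Suppose that such an algorithm exists, and let $\delta>0$ be a small constant. A formula of size at most $2^{\delta\nu}$ gives a branching program of length $m=2^{O(\delta\nu)}$, which we pad so that $m\ge\nu$.

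Take $\kappa=\lfloor\alpha\nu/(1+2\alpha)\rfloor\le\nu/3$. For small $\delta$ and large $\nu$, we have $\kappa\ge\log m$ and $B=2^{O(\sqrt\delta\,\nu)}$. The instance of Lemma 9 satisfies $r\le\rho$ and $\log n\le\rho^\alpha$ for
$$\rho=2^{\nu/(1+2\alpha)}(4B^{c_0})^{1/\alpha}.$$

Its words have $O(\rho^\alpha)$ bits, so simulating the algorithm takes time
$$\rho^{1+2\alpha-\varepsilon}\,\nu^{O(1)}=2^{(1-\varepsilon/(1+2\alpha)+O(\sqrt\delta/\alpha))\nu}.$$
The reduction takes $2^{(1-\alpha/(1+2\alpha)+O(\sqrt\delta))\nu}$ time. For small enough $\delta$, the total is $O(2^{(1-\delta)\nu})$, contrary to the hypothesis. ∎

Theorem 3 gives $O(\rho^{1+\alpha}\log\rho)$ time on these instances, so the exponent is tight for every $\alpha\in(0,1]$. The case $\alpha=1$ also shows that no algorithm runs in $O(r^{2-\varepsilon})$ time independently of $n$.

The next theorem concerns much shorter strings and needs no hypothesis.

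**Theorem 11.** *Suppose that there are constants $c_1$ and $\varepsilon>0$ such that, for every constant $C\ge1$, one of the four problems can be solved deterministically in $O(\rho\log^{c_1+(1-\varepsilon)C}\rho)$ time on all instances with $r\le\rho$ and $\log n\le\log^C\rho$. Then $\mathsf{NEXP}$ is not contained in non-uniform $\mathsf{NC}^1$. In particular, this conclusion follows from a deterministic algorithm with running time $O(r\log^{c_1}r\,\log^{1-\varepsilon}n)$.*

*Proof.* We may assume $\varepsilon<1$. A formula of size $\nu^k$ gives a branching program of length $m=\nu^{k'}$ for a constant $k'\ge1$, after padding. Take $\kappa=\lceil J\log m\rceil$ for a large constant $J$. Then $B^{c_0}\le m^{c_2\sqrt J}$ for an absolute constant $c_2$.

Put $\rho=2^\nu m^{-2J+c_2\sqrt J}$ and $C=k'(J+c_2\sqrt J)+1$. We have $\log\rho=(1-o(1))\nu$. For large $\nu$, the instance of Lemma 9 therefore has $r\le\rho$ and $\log n\le\log^C\rho$. Simulating the algorithm takes time
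$$\rho\,\nu^{c_1+(2-\varepsilon)C+O(1)}=2^\nu\,m^{-\varepsilon J+O(\sqrt J)}\,\nu^{c_1+O(1)},$$
where the constants in the exponents do not depend on $J$. The reduction takes $2^\nu m^{-J+O(\sqrt J)}$ time.

For large $J$, both bounds are $O(2^\nu/\nu^k)$. The result of Williams quoted in Section 2.2 completes the proof. ∎

## 6 Applications

*Index construction.* One way to solve our problems is to build an index and ask a single query. This gives the following bound.

**Corollary 12.** *Let $0<\varepsilon<1$ and $C\ge1$. Under the Formula-SAT hypothesis, no data structure for access, SA access or locate can be built from the RLBWT in $r^{1+o(1)}\log^{1-\varepsilon}n$ time and answer queries in $O(r^{1-\varepsilon}\log^Cn)$ time.*

*Proof.* Take $\alpha=\varepsilon/(2C)$ in Theorem 10. The construction and one query would take $\rho^{1+\alpha-\varepsilon\alpha+o(1)}+O(\rho^{1-\varepsilon/2})$ time. ∎

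The corollary applies to the r-index, to OptBWTR, and to the extraction structure of [21] with a single bookmark. An index for counting can be built in $O(r\log r)$ time, so preparing an RLBWT for locating is harder than preparing it for counting.

*Random access.* Consider a structure with polylogarithmic access time whose construction time is within a factor $r^{o(1)}\log^{o(1)}n$ of its size. By Corollary 12, it cannot always fit in $O(r\log^{1-\varepsilon}n)$ words. Thus, under the hypothesis, the linear-time construction for grammars [15] has no counterpart for the RLBWT.

*Orbit counting.* The algorithm of Agol, Hass and Thurston [4] counts the orbits of $k$ isometries between subintervals of $[N]$ in time polynomial in the input size $k\log N$. It is a basic tool for normal curves and surfaces.

**Corollary 13.** *Under the Formula-SAT hypothesis, orbit counting cannot be done in $O((k\log N)^{3/2-\varepsilon})$ bit operations for any $\varepsilon>0$.*

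*Proof.* The pieces of $f'$ in Lemma 9 form an instance with one orbit exactly when $\Pi$ is satisfiable. With $\alpha=1$ and $\rho$ as in the proof of Theorem 10, the instance has $k\log N=O(\rho^2)$. The algorithm would use $O(\rho^{3-2\varepsilon})$ bit operations, which gives the same contradiction. ∎

## 7 Conclusion

Under the Formula-SAT hypothesis, we determined the time needed to decode a character, compute a suffix array value, locate an occurrence, or check validity from the RLBWT. In each case it is $r\log n$ up to lower-order factors. The reason is that an interval exchange can hold a computation with about $r$ cells and $\log n$ steps, and this computation can be written down much faster than it can be run.

Two questions remain. The first is whether $O(r)$ words allow polylogarithmic random access when the construction time is unrestricted. The second is whether a factor close to $\log n$ is also necessary when $n$ is polynomial in $r$. Our reduction needs $\log n$ to exceed the length of the branching program, so it does not reach that range.

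## Appendix A

### A.1: Proof of Lemma 1

Order the letters as $\$<\#<0<1$. The *rows* are the pairs $(W,p)$, where $p\in[N]$ and $W$ is a possibly empty suffix of $C(f^{-1}(p))$. Sort them lexicographically by $W$, with a proper prefix coming first, and then by $p$. There are $(h+1)N$ rows, and the row with empty $W$ and second component $p$ has number $p+1$.

We define a letter $F$ and a successor $\Psi$ for each row.

- If $W$ is nonempty, then $F$ is its first bit, and $\Psi$ deletes that bit.
- If $W$ is empty, then $F$ is $\$$ for $p=0$ and $\#$ otherwise, and $\Psi$ leads to $(C(p),f(p))$.

The map $\Psi$ is a permutation. Define $L$ by $L[\Psi(x)]=F[x]$.

The letters $F$ are nondecreasing along the rows. Moreover, $\Psi$ is increasing on the rows with a given letter. This is clear for the letters 0 and 1. For $\#$, let $p<p'$. Either the two points lie in different pieces and $C(p)<C(p')$, or they lie in the same piece and $f(p)<f(p')$. Hence $\Psi$ is the function FL of $L$.

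The permutation $\Psi$ is a single cycle if and only if $f$ is, which proves (i). Reading $F$ along $\Psi$, starting after row 1, proves (ii).

Finally, fix a piece and a length $|W|$. The rows of that length with $p$ in the image of the piece are consecutive. They have the same letter in $L$, apart from the single $\$$. Thus $L$ has at most $k(h+1)+2$ runs, and we obtain them by sorting these $k(h+1)$ groups. ∎

### A.2: Proof of Theorem 3

It suffices to compute, in $O(k\log k\log N)$ time, the length of the cycle through 0 in an interval exchange with $k$ pieces on $[N]$. To see this, sort the runs to obtain $f=\mathsf{FL}$, with rows numbered from 0.

- The input is valid if and only if it has one $\$$ and this cycle has length $n$.
- For $p\ne0$, exchanging the images of 0 and $p$ leaves a cycle through 0 of length $n-\mathsf{dist}_f(p)$. This solves SA access.
- Locate is a backward search followed by SA access.
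- By Lemma 2, one distance in $\hat f$ gives $f^i(0)$, which solves access.

*The steps.* We maintain the first-return map to a shrinking prefix of $[N]$. Each piece has a *width* and a *height*, the latter being its return time. We keep the pieces in domain order and in image order. Let $A$ be last in domain order and let $A'$ be last in image order.

If $A=A'$, the map is the identity on $A$. We return its height if it contains 0, and otherwise we delete it. If $A\ne A'$, we remove the last $\min(|A|,|A'|)$ points, with the following effect.

(i) If $|A|>|A'|$, then $A$ *wins*. Its width decreases by $|A'|$. The loser $A'$ moves directly after $A$ in image order and gains the height of $A$.

(ii) If $|A'|>|A|$, the same happens with the two pieces and the two orders exchanged.

(iii) If the widths are equal, $A$ is deleted. The piece $A'$ takes its place in image order and gains its height.

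*The phases.* A *phase* is a maximal sequence of steps won by the same piece. During a phase, the pieces that follow the winner in the relevant order rotate cyclically. One division gives the number of full rotations, and the remaining partial rotation moves a suffix of that order. We store both orders in balanced trees with sums of widths and lazy additions to heights. A phase or a deletion then takes $O(\log k)$ time.

Let the winner of phase $j$ have width $w_j$ before the phase and $w'_j$ after it. Deletions separate the phases into at most $k$ stretches. Within a stretch, the first loser of phase $j+1$ is the winner of phase $j$. Hence $w'_j+w'_{j+1}\le w_{j+1}$, and
$$4\le\frac{w_{j+1}^2}{w'_jw'_{j+1}}=\frac{w_j}{w'_j}\cdot\frac{w_{j+1}}{w'_{j+1}}\cdot\frac{w_{j+1}}{w_j}.$$

Multiply these inequalities over all consecutive phases within stretches. The last factors telescope to at most $N$ per stretch. Widths never increase, so $\prod_jw_j/w'_j\le N^k$. If there are $\Phi$ phases, then $4^{\Phi-k}\le N^{3k}$, and so $\Phi=O(k\log N)$. ∎
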